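\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,url}
\usepackage[margin=1in]{geometry}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Char}[1]{\mathsf{char}(#1)}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Comment}[1]{\left[\mbox{from #1}\right]}

\title{Sharp Comparisons of Linear Network Coding Capacities over Ring Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear capacity of a network depends on the finite ring or module used as its alphabet.
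Connelly and Zeger showed that a finite field is at least as good as every ring whose size is divisible by the field's characteristic.
We replace the field by an arbitrary alphabet and find the best possible constant in the comparison.
For linear codes with coefficients in finite rings $R$ and $S$, we prove the following:
\begin{itemize}
\item[(i)] The infimum, over all networks, of the linear capacity over $S$ divided by the linear capacity over $R$ equals an algebraic invariant $\sigma(R,S)$, defined by matrix factorizations.
When $S$ is a principal ideal ring, it is the supremum of the ratio of free rank to number of generators among finite $(R,S)$-bimodules.

\item[(ii)] This constant is positive if and only if the characteristic of $S$ divides that of $R$.
Otherwise, the worst ratio on networks with $m$ messages is $\Theta(1/m)$.
As a consequence, the largest gap between non-linear and linear capacity on networks with $m$ messages is $\Theta(m)$.

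\item[(iii)] Every network's linear rate region over $R$ lies in its linear rate region over $S$ if and only if there is a homomorphism from $R$ to a matrix ring over $S$.
A ring has the same linear rate regions as a field exactly when their characteristics are equal.
In contrast, it is undecidable whether a finite ring has the same linear rate regions, or the same linear capacities, as $\Z_4$.
\end{itemize}
\end{abstract}

\section{Introduction}

A linear network code can be defined over any finite ring or module, and the choice of alphabet affects which rates are achievable.
Connelly and Zeger \cite[Theorem 4.2]{CZ} proved that if the characteristic of a finite field $\F$ divides the size of a finite ring, then every rate vector that is linearly achievable over the ring is linearly achievable over $\F$.
Their theorem applies only when the better alphabet is a field, and it does not measure the difference between the two alphabets.

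They left two questions about this comparison open.
The first asks for which pairs of finite rings some network has a larger linear capacity over one ring than over the other.
The second asks which rings and fields have equal linear rate regions for all networks.
We answer both.
More generally, for any two finite rings or modules, we determine the largest fraction of the linear capacity over the first that is always retained over the second.

This fraction may be zero, and one then wants to know how fast the loss can grow with the network.
A related question of Blasiak, Kleinberg, and Lubetzky \cite{BKL} is whether non-linear codes can outperform vector linear codes by a factor of $m^{1-\epsilon}$, or even $\Theta(m)$.
With $m$ denoting the number of messages, we show that both of these gaps have order exactly $m$.

\subsection{Modules and Coefficient Rings}

All rings have an identity $1\neq0$, and homomorphisms preserve it.
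We write $\Char{R}$ for the characteristic of $R$, and $M_t(R)$ for the ring of $t\times t$ matrices over $R$.
Logarithms are in base $2$.

An alphabet is a finite non-zero left module $G$ over some ring.
The scalars act as a finite ring $R$ of endomorphisms of $(G,+)$, which we call the \textit{coefficient ring} of the alphabet.
Every finite ring is a coefficient ring, by its left action on itself.

The ring alphabets of \cite{CZ} allow multiplication by constants on both sides.
The coefficient ring of such an alphabet $A$ is the ring $A^\sharp$ of endomorphisms of $(A,+)$ generated by all left and right multiplications.
We have $\Char{A^\sharp}=\Char{A}$, and $A^\sharp\cong A$ when $A$ is commutative.
Our results are stated for coefficient rings, so they cover one-sided codes, two-sided codes, and codes over modules.

\subsection{Network Coding Model}

We use the model of \cite{CZ}.
A network is a finite directed acyclic multigraph with $m$ messages.
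Each message is generated at one source node and is demanded by some receiver nodes.
We assume that some message is demanded at a node other than its source.
The network is \textit{multiple unicast} if each message has exactly one receiver.

In a $(k_1,\dots,k_m,n)$ code, message $i$ consists of $k_i$ symbols and each edge carries $n$ symbols.
We write $(k,n)$ when all $k_i$ equal $k$, and a $(1,1)$ code is \textit{scalar}.
The code is \textit{linear} if each edge vector and each decoded vector is obtained from the inputs of its node by a matrix over the coefficient ring $R$.
Each decoded vector then depends on each message through a \textit{transfer matrix} over $R$.
Since $R$ acts faithfully on $G$, the code is a \textit{solution} exactly when this matrix is the identity for the message being decoded and zero for all other messages.
This condition involves only $R$, so we speak of linear solutions \textit{over $R$}.

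Our networks are built from sources, receivers, and \textit{relays}.
A relay is a pair of nodes joined by one edge.
All other edges are called \textit{links}; they enter a relay at its first node and leave it from its second.
In a linear code, each link has a matrix, namely the map applied at its tail followed by the map applied at its head.
A transfer matrix is the sum, over all paths, of the products of the link matrices along the path.

\subsection{Rate Regions and Capacity}

The \textit{linear rate region} $\Reg(\N,R)$ of a network $\N$ is the set of vectors $(k_1/n,\dots,k_m/n)$ for which $\N$ has a $(k_1,\dots,k_m,n)$ linear solution over $R$.
The \textit{linear capacity} $\C(\N,R)$ is the supremum of $k/n$ over its $(k,n)$ linear solutions over $R$.
The \textit{capacity} $\C(\N)$ is the same supremum over all solutions, linear or not, and all alphabets.
The quantities denoted in \cite{CZ} by $\Reg_{lin}(\N,A)$ and $\C_{lin}(\N,A)$ are $\Reg(\N,A^\sharp)$ and $\C(\N,A^\sharp)$.

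\subsection{Related Work}

Li, Yeung, and Cai \cite{LYC} showed that linear codes over fields achieve the capacity of multicast networks.
Dougherty, Freiling, and Zeger \cite{DFZ} showed that this fails for general networks.
Blasiak, Kleinberg, and Lubetzky \cite{BKL} amplified the gap to $m^\epsilon$ for some fixed $\epsilon>0$, and Lovett \cite{Lovett} obtained unbounded gaps by composing networks.
Lubetzky and Stav \cite{LS} had found a gap of $m^{1-\epsilon}$ for scalar linear index codes.
Bukh and Cox \cite{BC} showed that the fractional Haemers bound, which governs vector linear index codes, varies by unbounded factors with the characteristic.
For distinct primes $p$ and $q$, their calculation gives a factor of order $m^{1-(p+q-2)/(pq-1)}$.
These unbounded gaps concern fields, and they do not separate $\Z_p$ from $\Z_{p^2}$.

Connelly and Zeger \cite{CZ1,CZ2} ordered rings and modules by scalar linear solvability, and showed that a homomorphism $R\to S$ carries solutions over $R$ to solutions over $S$.
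Their Char-$c$ network \cite{CZ0,CZ} is scalar linearly solvable exactly over the rings whose characteristic divides $c$.
The network in Section~\ref{ssec:unbounded} is built from the decoding identity of its last receiver.
In \cite{CZ}, they also showed that one ring beats another on some network if the size of the second has a prime factor that the size of the first lacks.

Several of our tools are standard.
The use of a block diagonal submatrix to bound a rank goes back to Haemers \cite{Haemers}.
The module in Lemma~\ref{lem:bimodule}(b) is the Hankel module from the theory of weighted automata \cite{Fliess}.
Theorem~\ref{thm:regions} uses von Staudt's encoding of arithmetic by incidences; polynomial equations were encoded in networks in \cite{DFZpoly}.
An analogous comparison of rings, by their lattices of submodules, was related to exact embedding functors by Hutchinson \cite{Hutchinson}.
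K\"uhne and Yashfe \cite{KY} used word problems for finite and sofic groups to prove the undecidability of exact and approximate representation problems for matroids.
We use the same kinds of group-theoretic input in Section~\ref{ssec:undecidable}, where the instance is a ring and all networks are quantified over.

\subsection{Main Results}

In Section~\ref{sec:simulation}, we define $\sigma(R,S)$ and prove (in Theorem~\ref{thm:main}) that, for all finite rings $R$ and $S$,
\[
\inf_{\N}\ \frac{\C(\N,S)}{\C(\N,R)}=\sigma(R,S),
\]
where $\N$ ranges over the networks with $\C(\N,R)>0$.
The main step (Lemma~\ref{lem:isolate}) is a network in which every linear solution, even one of small rate, must respect prescribed cancellations among paths.

In Section~\ref{sec:capacities}, we relate $\sigma(R,S)$ to bimodules and characterize when it is $1$ and when it is $0$ (Theorem~\ref{thm:bimodule}).
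This answers the first question of \cite{CZ}.
Every rational number in $[0,1]$ occurs as a value (Example~\ref{ex:chain}).
We then find the order of the worst ratio when $\sigma(R,S)=0$ (Theorem~\ref{thm:order}), and the order of the gap between linear and non-linear codes (Corollary~\ref{cor:nonlinear}).

In Section~\ref{sec:regions}, we characterize containment of linear rate regions (Theorem~\ref{thm:regions}).
We show (in Corollary~\ref{cor:squarefree}) that the field in the theorem of Connelly and Zeger can be replaced by exactly the rings of squarefree characteristic, and we answer their second question (Corollary~\ref{cor:fields}).
Finally, we show (in Theorem~\ref{thm:undecidable}) that our criteria cannot be replaced by decidable ones, and that rings with identical linear capacities can have different linear rate regions.

\section{Simulating One Ring by Another}\label{sec:simulation}

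From now on, $R$ and $S$ are finite rings.

\subsection{Factorizations}

\begin{definition}\label{def:fact}
Let $a,b\ge1$ and $d\ge2$.
An \textit{$(a,b)$ factorization of depth $d$} of $R$ over $S$ consists of an additive map $\phi:R\to M_a(S)$ with $\phi(1)=I_a$, and arbitrary maps
\[
T_1:R\to S^{b\times a},\qquad T_2,\dots,T_{d-1}:R\to S^{b\times b},\qquad T_d:R\to S^{a\times b},
\]
such that
\[
\phi(z_d\cdots z_1)=T_d(z_d)\cdots T_1(z_1)\qquad\text{for all }z_1,\dots,z_d\in R.
\]
Let $\sigma_d(R,S)$ be the supremum of $a/b$ over these factorizations, or $0$ if there are none, and let
\[
\sigma(R,S)=\inf_{d\ge2}\sigma_d(R,S).
\]
\end{definition}

The identity map of $S^a$ factors through $S^b$, so $a\le b$ and $\sigma(R,S)\le1$.
A homomorphism $R\to M_t(S)$ gives a $(t,t)$ factorization of every depth.
The following lemma shows that a factorization converts codes over $R$ into codes over $S$.

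\begin{lemma}\label{lem:simulate}
For each network $\N$ there is a depth $d$ with the following property.
If $R$ has an $(a,b)$ factorization of depth $d$ over $S$, and $\N$ has a $(k_1,\dots,k_m,n)$ linear solution over $R$, then $\N$ has an $(ak_1,\dots,ak_m,bn)$ linear solution over $S$.
\end{lemma}

\begin{proof}
Choose $d\ge2$ and give the edges levels in $\{1,\dots,d-1\}$ that increase strictly along paths.
Message symbols have level $0$ and decoded symbols have level $d$.
Replace each edge symbol by a vector in $S^b$, and each message symbol or decoded symbol by a vector in $S^a$.
If an input symbol of level $i$ contributes to an output symbol of level $j$ with coefficient $z$, replace $z$ by the matrix
\[
T_j(1)\cdots T_{i+2}(1)\,T_{i+1}(z).
\]
An entry of a transfer matrix over $R$ is a sum of products of coefficients, each taken along a chain of symbols from level $0$ to level $d$.
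By Definition~\ref{def:fact}, each such product is replaced by its image under $\phi$.
Since $\phi$ is additive, so is the entry.
As $\phi(0)=0$ and $\phi(1)=I_a$, the new code is a solution.
\end{proof}

\subsection{Isolating Paths}

For a matrix $A$ over $S$ with $k$ columns, let $\ell(A)=\log|AS^k|$.
This takes the place of rank.
It is subadditive, and it is at most $b\log|S|$ if $A$ factors through $S^b$.
Its value on a block matrix is at most the sum of its values on the blocks, with equality for block diagonal matrices.

\begin{lemma}\label{lem:length}
\begin{itemize}
\item[(a)] If a square array of blocks $H=(H_{\lambda\mu})$ factors through $S^b$, then
\[
\sum_\lambda\ell(H_{\lambda\lambda})\le b\log|S|+\sum_{\lambda\ne\mu}\ell(H_{\lambda\mu}).
\]
\item[(b)] If $A$ has $k>\ell(A)$ columns, then for some $a\ge k-\ell(A)$ there are $J\in S^{k\times a}$ and $J'\in S^{a\times k}$ with $AJ=0$ and $J'J=I_a$.
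\end{itemize}
\end{lemma}

\begin{proof}
For (a), the block diagonal part of $H$ is $H$ minus its off-diagonal part.

For (b), call a column \textit{new} if it is not a right linear combination of earlier columns.
Each new column at least doubles the size of the span, so there are at most $\ell(A)$ of them.
Each of the $a$ other columns is a combination of new columns.
It therefore gives a kernel vector with $1$ in its own position and $0$ in the other non-new positions.
Let $J$ have these vectors as columns, and let $J'$ project onto the non-new positions.
\end{proof}

A \textit{layered graph of depth $d$} is a directed multigraph with vertex layers $0,\dots,d$, in which layers $0$ and $d$ each have one vertex.
Its arc set is $E=E_1\cup\dots\cup E_d$, where the arcs of $E_t$ go from layer $t-1$ to layer $t$.
By a \textit{path} of this graph we mean a path $(e_1,\dots,e_d)$ from layer $0$ to layer $d$.
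Given a label $z_e\in R$ on each arc, and a set $U\subseteq E$, put
\[
z(U)=\sum_{\text{paths in }U}z_{e_d}\cdots z_{e_1}.
\]
We call $U$ \textit{null} if $z(U)=0$.
For matrix labels $T_e$, the sum $T(U)$ is defined in the same way.

A network solution normally constrains only the sum over all paths from a source to a receiver.
The following lemma constrains all null sets at once, using a single assignment of matrices to the arcs.

\begin{lemma}\label{lem:isolate}
Consider a layered graph of depth $d\ge2$ with labels in $R$ such that $z(E)=1$, and let $\epsilon>0$.
There is a multiple unicast network $\N$, with a scalar linear solution over $R$, that has the following property.
If $\N$ has a $(k,n)$ linear solution over $S$ with $k>\epsilon n$, then there are an integer $a\ge k-\epsilon n$ and matrices $T_e$ over $S$ such that
\[
T(E)=I_a\qquad\text{and}\qquad T(U)=0\ \text{ for every null set }U.
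\]
Here $T_e$ is $n\times a$ for $e\in E_1$, is $a\times n$ for $e\in E_d$, and is $n\times n$ otherwise.
\end{lemma}

\begin{proof}
\textit{The network.}
Choose an integer $N_d\ge2$ with
\begin{equation}\label{eq:N}
N_d\ge 2^{|E|}\,d\,|E|\,\log|S|\,/\,\epsilon,
\end{equation}
and put $N_{t-1}=N_t^2$ for $t=d,\dots,2$.
Let $\Omega$ be the group of functions $\omega$ on $E$ with $\omega(e)\in\Z_{N_t}$ for $e\in E_t$.
For $e\in E_t$, call two elements of $\Omega$ \textit{$e$-equivalent} if they agree at $e$ and at every arc outside $E_t$.
Write $[\omega]_e$ for the class of $\omega$, and put
\[
U(\omega,\omega')=\{e\in E:\omega(e)=\omega'(e)\}.
\]

For each vertex $v$ and each $\omega\in\Omega$, the network has an element $(v,\omega)$.
It is a source generating a message $x_\omega$ if $v$ is in layer $0$, a receiver demanding $x_\omega$ if $v$ is in layer $d$, and a relay otherwise.
For each arc $e$ and each class $[\omega]_e$, there is a relay $(e,[\omega]_e)$.
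For each arc $e$ from $v$ to $v'$ and each $\omega$, there are links
\begin{equation}\label{eq:links}
(v,\omega)\longrightarrow(e,[\omega]_e)\longrightarrow(v',\omega).
\end{equation}
Finally, there is a \textit{direct} link from source $\omega'$ to receiver $\omega$ whenever $\omega'\ne\omega$ and $U(\omega,\omega')$ is not null.

Along a route from source $\omega'$ to receiver $\omega$ that uses the links \eqref{eq:links}, the coordinates in $E_t$ can change only at step $t$.
So in layer $t$ the route visits an element $(v,\eta_t)$, where
\[
\eta_t=\omega\ \text{ on }E_1\cup\dots\cup E_t,\qquad \eta_t=\omega'\ \text{ on }E_{t+1}\cup\dots\cup E_d.
\]
Step $t$ can use an arc $e\in E_t$ exactly when $\omega(e)=\omega'(e)$.
These routes therefore correspond bijectively to the paths in $U(\omega,\omega')$.

Over $R$, give the two links in \eqref{eq:links} the coefficients $z_e$ and $1$.
Receiver $\omega$ obtains
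\[
\sum_{\omega'}z\bigl(U(\omega,\omega')\bigr)\,x_{\omega'}.
\]
The coefficient of $x_\omega$ is $z(E)=1$, and the receiver cancels every other non-zero term using its direct links.
This is a scalar linear solution.

\textit{Partial transfer matrices.}
Take a $(k,n)$ linear solution over $S$, and let $P_{e,\omega}$ and $Q_{e,\omega}$ be the matrices of the first and second links in \eqref{eq:links}.
For \emph{every} $U\subseteq E$ and $\omega,\omega'\in\Omega$, with $\eta_t$ as above, define
\[
F_U(\omega,\omega')=\sum_{\text{paths in }U}
\bigl(Q_{e_d,\eta_d}P_{e_d,\eta_{d-1}}\bigr)\cdots\bigl(Q_{e_1,\eta_1}P_{e_1,\eta_0}\bigr).
\]
When $U=U(\omega,\omega')$ and there is no direct link, this is the transfer matrix from source $\omega'$ to receiver $\omega$.
Hence
\begin{equation}\label{eq:known}
F_E(\omega,\omega)=I_k,\qquad F_U(\omega,\omega')=0\ \text{ if }U=U(\omega,\omega')\text{ is null}.
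\end{equation}

Fix a null set $U$.
We show that $F_U(\omega,\omega)$ is small on average.
Let $u_t\in\Omega$ be the indicator function of $E_t\setminus U$.
For $0\le j\le d$, put
\[
\delta_j=\max\ \E_\omega\ \ell\Bigl(F_U\Bigl(\omega,\ \omega+\sum_{t>j}s_tu_t\Bigr)\Bigr),
\]
where $\omega$ is uniform in $\Omega$ and the maximum is over all choices of non-zero $s_t\in\Z_{N_t}$ for $t>j$.
When $j=0$, the two arguments agree exactly on $U$, so $\delta_0=0$ by \eqref{eq:known}.

Let $j\ge1$, fix non-zero $s_t$ for $t>j$, and consider the block matrix $H$ given by
\[
H_{\lambda\mu}=F_U\Bigl(\omega+\lambda u_j,\ \omega+\mu u_j+\sum_{t>j}s_tu_t\Bigr),\qquad\lambda,\mu\in\Z_{N_j}.
\]
For these arguments, $\eta_0,\dots,\eta_{j-1}$ do not depend on $\lambda$, and $\eta_j,\dots,\eta_d$ do not depend on $\mu$.
Split each product between $Q_{e_j,\eta_j}$ and $P_{e_j,\eta_{j-1}}$, and group the paths by $e_j$.
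This gives
\[
H_{\lambda\mu}=\sum_{e\in E_j\cap U}L_{\lambda,e}M_{e,\mu},
\]
where $L_{\lambda,e}$ is $k\times n$ and $M_{e,\mu}$ is $n\times k$.
Thus $H$ factors through $S^{|E|n}$.

Now apply Lemma~\ref{lem:length}(a) and average over $\omega$.
Since $\omega+\lambda u_j$ is uniform, each diagonal block has the expected value appearing in the definition of $\delta_j$.
Each off-diagonal block has expected value at most $\delta_{j-1}$, because $\mu-\lambda\ne0$.
With $K=|E|\,n\log|S|$, we obtain
\[
N_j\delta_j\le K+N_j^2\delta_{j-1}.
\]
Since $\delta_0=0$ and $N_{j-1}=N_j^2$, induction gives $\delta_j\le jK/N_j$.
In particular,
\[
\E_\omega\,\ell\bigl(F_U(\omega,\omega)\bigr)=\delta_d\le dK/N_d.
\]

\textit{Removing the errors.}
There are at most $2^{|E|}$ null sets.
By \eqref{eq:N}, some $\omega$ satisfies
\[
\sum_{U\text{ null}}\ell\bigl(F_U(\omega,\omega)\bigr)\le\epsilon n.
\]
Stack these matrices and apply Lemma~\ref{lem:length}(b).
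We get $a\ge k-\epsilon n$ and matrices $J,J'$ with $J'J=I_a$ and $F_U(\omega,\omega)J=0$ for all null $U$.
Let $T_e=Q_{e,\omega}P_{e,\omega}$, multiplied on the right by $J$ if $e\in E_1$, and on the left by $J'$ if $e\in E_d$.
Then $T(U)=J'F_U(\omega,\omega)J$ for every $U$, which proves the lemma.
\end{proof}

\subsection{The Optimal Constant}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $R$ and $S$ be finite rings, and let $\sigma=\sigma(R,S)$.
\begin{itemize}
\item[(a)] For every network $\N$, the set $\sigma\cdot\Reg(\N,R)$ lies in the closure of $\Reg(\N,S)$, and
\[
\C(\N,S)\ge\sigma\,\C(\N,R).
\]
\item[(b)] For every $\epsilon>0$, there is a multiple unicast network $\N$ that has a scalar linear solution over $R$ and satisfies $\C(\N,S)\le\sigma+\epsilon$.
\end{itemize}
Hence $\sigma$ is the infimum of $\C(\N,S)/\C(\N,R)$ over all networks with $\C(\N,R)>0$.
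\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:simulate}, since $\sigma_d(R,S)\ge\sigma$ for every $d$ and rates can always be lowered.

For (b), choose $d$ with $\sigma_d(R,S)\le\sigma+\epsilon/2$.
We form a layered graph of depth $d$.
It has a \textit{main chain} $v_0,\dots,v_d$, with one arc $(t,z)$ of label $z$ from $v_{t-1}$ to $v_t$ for each $t$ and each $z\in R$.
It also has $2|R|+1$ \textit{bypasses}.
These are paths from $v_0$ to $v_d$ that share no other vertices with each other or with the main chain.
A bypass of \textit{value} $y$ has label $y$ on its first arc and $1$ on its other arcs.
There are two bypasses of each value $y\in R$, and the value of one further bypass is chosen so that $z(E)=1$.

Let $\N$ be the network given by Lemma~\ref{lem:isolate} with $\epsilon/2$ in place of $\epsilon$.
Take a $(k,n)$ linear solution over $S$ with $k>\epsilon n/2$, and let $a$ and $T_e$ be as in the lemma.
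Write $T_t(z)$ for the matrix on the arc $(t,z)$.
Write $B_y$ and $B'_y$ for the products of the matrices along the two bypasses of value $y$, and define $\phi(y)=-B_{-y}$.

If $y=z_d\cdots z_1$, then the path of the main chain with labels $z_1,\dots,z_d$, together with either bypass of value $-y$, is a null set.
Hence
\[
T_d(z_d)\cdots T_1(z_1)=\phi(y)=-B'_{-y}.
\]
Every $y\in R$ is such a product.
A path of the main chain with product $y+y'$, together with the first bypass of value $-y$ and the second bypass of value $-y'$, is also a null set.
Hence $\phi(y+y')=\phi(y)+\phi(y')$.
Deleting the first bypass of value $1$ from $E$ leaves a null set, so $B_1=T(E)=I_a$.
Thus $\phi(-1)=-I_a$, and $\phi(1)=I_a$ by additivity.

We have found an $(a,n)$ factorization of depth $d$, so
\begin{align*}
k/n&\le a/n+\epsilon/2 &&\Comment{Lemma~\ref{lem:isolate}}\\
&\le\sigma_d(R,S)+\epsilon/2 &&\Comment{Definition~\ref{def:fact}}\\
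&\le\sigma+\epsilon &&\Comment{the choice of $d$}.
\end{align*}
This proves (b).
The last assertion follows because this network has $\C(\N,R)\ge1$.
\end{proof}

\section{Linear Capacities over Rings}\label{sec:capacities}

\subsection{Bimodules}

An \textit{$(R,S)$-bimodule} is a left $R$-module and right $S$-module on which the two actions commute.

\begin{definition}
Let $a,b\ge1$.
An $(R,S)$-bimodule has \textit{type $(a,b)$} if, as a right $S$-module, it can be generated by $b$ elements and has a direct summand isomorphic to $S^a$.
Let $\beta(R,S)$ be the supremum of $a/b$ over all types that occur, or $0$ if none occurs.
\end{definition}

\begin{lemma}\label{lem:bimodule}
\begin{itemize}
\item[(a)] A bimodule of type $(a,b)$ gives an $(a,b)$ factorization of every depth.
\item[(b)] An $(a,b)$ factorization of depth $2$ gives a bimodule $V$ that, as a right $S$-module, has a direct summand $S^a$ and embeds in a module with $b$ generators.
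In particular, $|V|\le|S|^b$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $V$ be the bimodule.
Take right $S$-linear maps $\iota:S^a\to V$, $\rho:V\to S^a$, and $q:S^b\to V$, such that $\rho\iota$ is the identity and $q$ is onto.
Since free modules are projective, there are matrices $\tilde\iota$ and $\tilde z$, for $z\in R$, with $q\tilde\iota=\iota$ and $q\tilde z=zq$.
The required factorization is
\[
\phi(z)=\rho z\iota,\qquad T_1(z)=\tilde z\tilde\iota,\qquad T_t(z)=\tilde z\ \ (1<t<d),\qquad T_d(z)=\rho q\tilde z.
\]

For (b), let $V$ be the group of additive functions $R\to S^a$ generated by the functions
\[
f_{y,s}(x)=\phi(xy)s\qquad(y\in R,\ s\in S^a).
\]
Let $S$ act pointwise on the right, and let $R$ act by $(rf)(x)=f(xr)$.
Since $rf_{y,s}=f_{ry,s}$, this makes $V$ a bimodule.
The maps $s\mapsto f_{1,s}$ and $f\mapsto f(1)$ compose to the identity of $S^a$, so $S^a$ is a summand.
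Finally, $f_{y,s}(x)=T_2(x)T_1(y)s$.
So $V$ lies in the module of functions $x\mapsto T_2(x)w$, with $w\in S^b$, which has $b$ generators.
\end{proof}

The next theorem removes the dependence on depth in the cases of most interest.
Part (a) applies to fields, to the rings $\Z_c$, and to Galois rings.
Parts (b) and (c) apply to all finite rings.

\begin{theorem}\label{thm:bimodule}
Let $R$ and $S$ be finite rings.
\begin{itemize}
\item[(a)] We have $\sigma(R,S)\ge\beta(R,S)$, with equality if every right ideal of $S$ is principal.
\item[(b)] We have $\C(\N,R)\le\C(\N,S)$ for every network $\N$ if and only if $\beta(R,S)=1$.
\item[(c)] If $\Char{S}$ divides $\Char{R}$, and $(R,+)$ is generated by $g$ elements, then $\sigma(R,S)\ge1/g$.
If $\Char{S}$ does not divide $\Char{R}$, then $\sigma(R,S)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
The inequality in (a) is Lemma~\ref{lem:bimodule}(a).
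If all right ideals of $S$ are principal, then submodules of cyclic modules are cyclic.
By induction on $b$, every submodule of a module with $b$ generators then has $b$ generators.
Lemma~\ref{lem:bimodule}(b) now gives $\beta(R,S)\ge\sigma_2(R,S)\ge\sigma(R,S)$.

By Theorem~\ref{thm:main}, the first condition in (b) is equivalent to $\sigma(R,S)=1$.
This holds if $\beta(R,S)=1$, by (a).
Conversely, if $\sigma(R,S)=1$, then there are $(a,b)$ factorizations of depth $2$ with $a/b$ arbitrarily close to $1$.
Lemma~\ref{lem:bimodule}(b) gives a bimodule that is $S^a\oplus W$ as an $S$-module, with $|W|\le|S|^{b-a}$.
It has at most $a+(b-a)\log|S|$ generators, so $\beta(R,S)=1$.

For (c), let $c=\Char{R}$.
The element $1$ has maximal order in $(R,+)$, so it generates a direct summand $\Z_c$.
If $\Char{S}$ divides $c$, then $\Z_c\otimes_\Z S\cong S$, and the bimodule $R\otimes_\Z S$ has type $(1,g)$.
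On the other hand, any factorization satisfies $cI_a=\phi(c\cdot1)=0$, which forces $\Char{S}$ to divide $c$.
\end{proof}

\begin{example}\label{ex:chain}
Fix a prime $p$, and let
\[
\Lambda_{e,j}=\Z[\pi]/(\pi^e-p,\ \pi^j).
\]
This ring has $p^j$ elements and characteristic $p^{\lceil j/e\rceil}$, and its ideals are generated by the powers of $\pi$.
Each of its finite modules is a direct sum of modules $\Lambda_{e,i}$ with $i\le j$.
As a group, $\Lambda_{e,i}$ is $\Z_p^i$ for $i\le e$, and is $\Z_{p^2}^{i-e}\oplus\Z_p^{2e-i}$ for $e\le i\le2e$.
For $1\le f\le e$, Theorem~\ref{thm:bimodule}(a) therefore gives
\[
\sigma(\Lambda_{e,e+f},\ \Z_{p^2})=f/e.
\]
Together with $\sigma(\Z_p,\Z_{p^2})=0$, this gives every rational value in $[0,1]$.
For instance, the ring $R=\Z_4[\pi]/(\pi^2-2,\,2\pi)$ of size $8$ contains $\Z_4$, so every network satisfies
\[
\C(\N,\Z_4)\le\C(\N,R)\le2\,\C(\N,\Z_4).
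\]
The factor $2$ cannot be reduced.
\end{example}

The following example shows that $\sigma$ cannot be replaced by $\beta$ in Theorem~\ref{thm:main} for general $S$.

\begin{example}\label{ex:gap}
Let $M$ be the direct sum of cyclic groups generated by the words of length at most $2$ in $g\ge3$ letters.
Words of length $0$ or $1$ have order $4$, and words of length $2$ have order $2$.
Define operators acting on the right of $M$ as follows.
The operator $x_j$ appends the letter $j$, and gives $0$ on words of length $2$.
The operator $y_j$ deletes a final letter $j$ and multiplies by $2$, and gives $0$ on words not ending in $j$.
Let $S$ be the ring they generate, so that $x_jy_i=2\delta_{ij}$ and $2y_i=0$.

Let $V=\{(s,s')\in S^2:2s'=0\}$, viewed as column vectors.
Let $R$ be the ring of endomorphisms of $V$ that are induced by matrices in $M_2(S)$.
Choose an inducing matrix $\tilde z$ for each $z\in R$.
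The top left entry of $\tilde z$ is an additive function of $z$.
Taking $T_1(z)$ to be the first column of $\tilde z$, $T_d(z)$ its first row, and $T_t(z)=\tilde z$ otherwise gives a $(1,2)$ factorization of every depth.
Hence $\sigma(R,S)\ge1/2$.

The elements $\alpha_i(s,s')=(0,y_is)$ and $\gamma_j(s,s')=(x_js',0)$ of $R$ satisfy $\gamma_j\alpha_i=2\delta_{ij}$ and $2\gamma_j=0$.
Take any bimodule of type $(a,b)$, with $\iota,\rho,q$ as in Lemma~\ref{lem:bimodule}.
Write $\alpha_i\iota=qA_i$ and $B_j=\rho\gamma_jq$.
Assembling these blocks gives $BA=2I_{ga}$, where $B$ is $ga\times b$ and $2B=0$.
Let $Q\cong\Z_2$ be the quotient of $\{v\in M:2v=0\}$ by the submodule of its elements that do not involve the empty word.
For every row vector $v\in M^{ga}$, we have $2vB=0$ and $(vB)A=2v$.
So $A$ maps $Q^b$ onto $Q^{ga}$, and $b\ge ga$.
Hence $\beta(R,S)\le1/g<\sigma(R,S)$.
\end{example}

\subsection{Unbounded Ratios}\label{ssec:unbounded}

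For $c\ge2$ and $h\ge1$, the \textit{partition network} $\mathcal P(c,h)$ has $(c+1)h+1$ sources, where source $j$ generates $x_j$.
For each set $B$ of $h$ sources, there is a relay $w_B$ with a link from every source outside $B$.
For each ordered partition of the sources into a singleton $\{j\}$ and sets $B_0,\dots,B_c$ of size $h$, there is a receiver.
It has links from $w_{B_0},\dots,w_{B_c}$ and demands $x_j$.

\begin{lemma}\label{lem:partition}
The network $\mathcal P(c,h)$ has a scalar linear solution over every ring in which $c=0$.
If $c\ne0$ in $S$, then
\[
\C(\mathcal P(c,h),S)\le\frac{c(c+1)}{h+1}\cdot\frac{\log|S|}{\log|cS|}.
\]
\end{lemma}

\begin{proof}
Let each relay and each receiver add its inputs.
A receiver obtains its demand $c+1$ times and every other message $c$ times, which proves the first claim.

Take a $(k,n)$ linear solution over $S$.
Let $P_{B,j}$ be the matrix of the link from source $j$ to $w_B$, with $P_{B,j}=0$ for $j\in B$.
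If $Q_0,\dots,Q_c$ are the matrices of the links into the receiver $(j,B_0,\dots,B_c)$, then
\begin{equation}\label{eq:decode}
\sum_{i=0}^cQ_iP_{B_i,j'}=\delta_{jj'}I_k\qquad\text{for every source }j'.
\end{equation}
For this receiver, put $F_i=\sum_{i'\ne i}Q_{i'}P_{B_{i'},j}$.
By \eqref{eq:decode}, we have $F_0+\dots+F_c=cI_k$.

Fix $i$ and the sets $B_{i'}$ for $i'\ne i$, and let $X$ be the set of the remaining $h+1$ sources.
Each $j\in X$ determines a receiver, with $B_i=X\setminus\{j\}$.
Denote its matrices by $Q^{(j)}_{i'}$.
The block matrix
\[
H_{jj'}=\sum_{i'\ne i}Q^{(j)}_{i'}P_{B_{i'},j'}\qquad(j,j'\in X)
\]
factors through $S^{cn}$.
If $j'\ne j$, then $j'\in B_i$, so $P_{B_i,j'}=0$ and \eqref{eq:decode} gives $H_{jj'}=0$.
The diagonal blocks are the matrices $F_i$ of these $h+1$ receivers.
Averaging over a uniformly random receiver, we obtain
\begin{align*}
k\log|cS|=\ell(cI_k)&\le\sum_{i=0}^c\E\,\ell(F_i)&&\Comment{$F_0+\dots+F_c=cI_k$}\\
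&\le(c+1)\,\frac{cn\log|S|}{h+1}&&\Comment{Lemma~\ref{lem:length}(a)}.\qedhere
\end{align*}
\end{proof}

The following theorem shows that this loss has the largest possible order.

\begin{theorem}\label{thm:order}
Let $c=\Char{R}$.
\begin{itemize}
\item[(a)] If $\Char{S}$ does not divide $c$, then for each $m\ge c+2$, some network $\N$ with at most $m$ messages satisfies
\[
\C(\N,R)\ge1\qquad\text{and}\qquad\C(\N,S)\le\frac{c(c+1)^2\log|S|}{m}.
\]
\item[(b)] For every $S$, every network $\N$ with at most $m$ messages satisfies
\[
\C(\N,S)\ge\C(\N)/m\ge\C(\N,R)/m.
\]
\end{itemize}
\end{theorem}

\begin{proof}
For (a), apply Lemma~\ref{lem:partition} with $h=\lfloor(m-1)/(c+1)\rfloor$, so that $h+1\ge m/(c+1)$.

For (b), let $\kappa$ be the smallest size of an edge cut that separates the source of a message from one of its receivers.
Then $\C(\N)\le\kappa$.
By the multicast theorem \cite{LYC}, any one message, with the others absent, has a $(\kappa,1)$ linear solution over every sufficiently large finite field.
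Writing field elements as matrices, for some $t$ it has a $(t\kappa,t)$ linear solution over $\Z_p$ for every prime $p$ dividing $q=\Char{S}$.
Choose coefficients in $\Z_q$ that reduce to these solutions modulo each $p$.
Every transfer matrix is then invertible over $\Z_q$, and the receivers can apply its inverse.
This is a solution over $\Z_q\subseteq S$.
Time sharing among the messages gives $\C(\N,S)\ge\kappa/m$.
\end{proof}

\begin{corollary}\label{cor:nonlinear}
For each $h\ge1$, there is a network with $7h+2$ messages whose capacity is at least $1$, and whose linear capacity over every field, ring, and module is at most $12/(h+1)$.
Hence the largest ratio of capacity to linear capacity on networks with at most $m$ messages is $\Theta(m)$.
\end{corollary}

\begin{proof}
Take the disjoint union of $\mathcal P(2,h)$ and $\mathcal P(3,h)$.
The first is solvable over $\Z_2$ and the second over $\Z_3$.
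Long binary blocks can be converted to ternary blocks and back with vanishing loss of rate, so the union has capacity at least $1$.

Let $R$ be any coefficient ring, and let $p$ be a prime dividing $\Char{R}$.
The action of $R$ on $R/pR$ is a homomorphism to a matrix ring over $\Z_p$.
By Lemma~\ref{lem:simulate}, it suffices to bound the linear capacity over $\Z_p$.
One of $2$ and $3$ is invertible in $\Z_p$, so Lemma~\ref{lem:partition} gives the bound $12/(h+1)$.
Theorem~\ref{thm:order}(b) shows that the order is optimal.
\end{proof}

\section{Linear Rate Regions over Rings}\label{sec:regions}

Capacities depend only on the closures of rate regions.
For the regions themselves, the condition $\beta(R,S)=1$ must be strengthened to the existence of a bimodule that is free over $S$, or equivalently of a homomorphism to a matrix ring.
The sufficiency of such a homomorphism is from \cite{CZ2,CZ}.

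\begin{theorem}\label{thm:regions}
We have $\Reg(\N,R)\subseteq\Reg(\N,S)$ for every network $\N$ if and only if there is a homomorphism $R\to M_t(S)$ for some $t\ge1$.
\end{theorem}

\begin{proof}
A homomorphism gives the containment by Lemma~\ref{lem:simulate}.

For the converse, let $X$ be the set of vectors in $R^3$ with at least one coordinate equal to $1$, and write $u\cdot v=u_1v_1+u_2v_2+u_3v_3$.
Form a network with a source for each $v\in X$, three relays $w_1,w_2,w_3$, and a relay $g_u$ for each $u\in X$.
Link source $v$ to $w_i$ if $v_i\ne0$, and link $w_i$ to $g_u$ if $u_i\ne0$.
For each pair with $u\cdot v=1$, add a receiver that demands $x_v$.
It has a link from $g_u$ and from each source $v'\ne v$ with $u\cdot v'\ne0$.

With the link coefficients $v_i$ and $u_i$, the relay $g_u$ carries $\sum_v(u\cdot v)x_v$.
So the network has a scalar linear solution over $R$.
If the containment holds, it therefore has a $(t,t)$ linear solution over $S$ for some $t$.

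Let $M_v$ be the column of the three matrices on the links from source $v$ to $w_1,w_2,w_3$.
Let $L_u$ be the row of the three matrices on the links into $g_u$.
Absent links have matrix $0$.
If $D$ is the matrix on the link from $g_u$ to the receiver $(u,v)$, then $DL_uM_v=I_t$, and $DL_uM_{v'}=0$ whenever $u\cdot v'=0$.
One-sided inverses in the finite ring $M_t(S)$ are two-sided, and every $g_u$ has a receiver.
Hence
\begin{equation}\label{eq:incidence}
L_uM_v\text{ is invertible if }u\cdot v=1,\qquad L_uM_v=0\text{ if }u\cdot v=0.
\end{equation}
Taking $u$ or $v$ to be a standard basis vector shows that $M_{v,i}$ is invertible when $v_i=1$, and that $L_{u,i}$ is invertible when $u_i=1$.

Change basis at each $w_i$ so that $M_{(1,1,1)}=(I_t,I_t,I_t)^{\mathsf T}$.
Then multiply each $M_v$ with $v_1=1$ on the right by $M_{v,1}^{-1}$.
These operations preserve \eqref{eq:incidence} and the zero blocks.
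Applying \eqref{eq:incidence} with $u=(-x,1,0)$ and $u=(-y,0,1)$ shows that
\[
M_{(1,x,y)}=(I_t,f(x),f'(y))^{\mathsf T}
\]
for some functions $f,f':R\to M_t(S)$, with $f(0)=0$ and $f(1)=I_t$.
Applying it with $u=(0,1,-1)$, first to $v=(1,1,1)$ and then to $v=(1,x,x)$, gives $f'=f$.

Now take $u=(-y,-r,1)$.
Since $u\cdot(1,x,rx+y)=0$, we have, for all $x$,
\[
f(rx+y)=Af(x)+B,\qquad\text{where }A=-L_{u,3}^{-1}L_{u,2},\quad B=-L_{u,3}^{-1}L_{u,1}.
\]
Putting $x=0$ gives $B=f(y)$.
The vector $v=(0,1,r)$ also satisfies $u\cdot v=0$, so $A=M_{v,3}M_{v,2}^{-1}$ does not depend on $y$.
Putting $x=1$ and $y=0$ gives $A=f(r)$.
Thus $f(rx+y)=f(r)f(x)+f(y)$ for all $r,x,y\in R$, and $f$ is a homomorphism.
\end{proof}

\subsection{Comparing Rings with Fields}

The following corollary identifies the rings that can take the place of the field in \cite[Theorem 4.2]{CZ}.

\begin{corollary}\label{cor:squarefree}
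If $\Char{S}$ is squarefree and divides $\Char{R}$, then $\Reg(\N,R)\subseteq\Reg(\N,S)$ for every network $\N$.
If $\Char{S}$ is not squarefree, then there are commutative rings $R$ of the same characteristic for which $\sigma(R,S)$ is arbitrarily small.
\end{corollary}

\begin{proof}
Let $c=\Char{S}$.
In the first case, for each prime $p$ dividing $c$, the action of $R$ on $R/pR$ is a homomorphism to a matrix ring over $\Z_p$.
By repeating these along the diagonal, we may assume that the matrices have a common size $t$.
The Chinese remainder theorem gives a homomorphism $R\to M_t(\Z_c)\subseteq M_t(S)$, and Theorem~\ref{thm:regions} applies.

In the second case, write $c=p^jc'$ with $j\ge2$ and $p\nmid c'$.
Let $R=\Lambda_{e,e(j-1)+1}\times\Z_{c'}$, omitting the second factor if $c'=1$.
Given an $(a,b)$ factorization of depth $2$, let $W$ be the $p$-primary part of the bimodule in Lemma~\ref{lem:bimodule}(b).
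That bimodule contains $S^a$, so $\pi^{e(j-1)}W=p^{j-1}W$ has at least $2^a$ elements.
For $0\le i\le e(j-1)$, multiplication by a power of $\pi$ maps $\pi^iW/\pi^{i+1}W$ onto this group.
Hence $2^{ae}\le|W|\le|S|^b$, and $\sigma(R,S)\le(\log|S|)/e$.
\end{proof}

\begin{corollary}\label{cor:fields}
Let $R$ be a finite ring and $\F$ a finite field.
If $\Char{R}=\Char{\F}$, then $\Reg(\N,R)=\Reg(\N,\F)$ for every network $\N$.
Otherwise, there are networks with at most $m$ messages for which $\C(\N,\F)\ge1$ and $\C(\N,R)=O(1/m)$.
\end{corollary}

\begin{proof}
If the characteristics are equal, apply Corollary~\ref{cor:squarefree} in both directions.
Otherwise $\Char{R}$ does not divide the prime $\Char{\F}$, and Theorem~\ref{thm:order}(a) applies.
\end{proof}

\subsection{Undecidability}\label{ssec:undecidable}

Corollary~\ref{cor:fields} has no effective analogue for $\Z_4$.
To show this, we encode matrix equations in a finite ring.

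Let $\mathcal F$ be a finite set of polynomials over $\Z_2$ in non-commuting variables $x_1,\dots,x_g$.
Call $\mathcal F$ \textit{solvable} if its polynomials have a common zero $X=(X_1,\dots,X_g)$ in $M_t(\Z_2)$ for some $t\ge1$.
Call it \textit{almost solvable} if $t^{-1}\sum_{f\in\mathcal F}\rank f(X)$ can be made arbitrarily small by choosing $t$ and $X$.

\begin{lemma}\label{lem:encode}
From $\mathcal F$ one can compute a finite ring $A$, of characteristic dividing $4$, such that:
\begin{itemize}
\item[(a)] there is a homomorphism $A^\sharp\to M_t(\Z_4)$ for some $t$ if and only if $\mathcal F$ is solvable;
\item[(b)] $\beta(A^\sharp,\Z_4)=1$ if and only if $\mathcal F$ is almost solvable.
\end{itemize}
\end{lemma}

\begin{proof}
Introducing a new variable for each partial product affects neither kind of solvability, so we may assume that all degrees are at most $2$.
Regard the coefficients as the integers $0$ and $1$.

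Let $\Lambda=\Z[\pi]/(\pi^3-2,\pi^6)$, which is $\Z_4^3$ as a group.
For $f\in\mathcal F$, obtain $\hat f$ by multiplying each monomial of degree $j$ by $\pi^{2-j}$.
Let $R$ be the quotient of $\Lambda\langle x_1,\dots,x_g\rangle$, with $\Lambda$ central, by the elements $\pi^3\hat f$ and by all monomials of total degree $6$ in $\pi,x_1,\dots,x_g$.
This ring is finite and computable, and it is non-zero because it maps onto $\Z_2$.
We first prove (a) and (b) with $R$ in place of $A^\sharp$.

A finite non-zero $R$-module is $\Z_4^a\oplus\Z_2^{b-a}$ as a group; call $a/b$ its \textit{ratio}.
Then $\beta(R,\Z_4)$ is the supremum of the ratios.
A homomorphism to a matrix ring over $\Z_4$ exists exactly when the ratio $1$ is attained.

Given $X_1,\dots,X_g\in M_t(\Z_2)$, lift them to $M_t(\Lambda)$ and let $x_i$ act on $\Lambda^t$ as $\pi X_i$.
The monomials of degree $6$ act as $0$, and $\pi^3\hat f$ acts as $\pi^5f(X)$.
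The sum $Z$ of the images of the maps $\pi^5f(X)$ lies in $\pi^5\Lambda^t\subseteq2\Lambda^t$, and is annihilated by $\pi$ and every $x_i$.
It has size $2^s$, where $s\le\sum_f\rank f(X)$.
So $\Lambda^t/Z$ is an $R$-module of ratio $1-s/(3t)$.
This proves both ``if'' statements for $R$.

Conversely, write an $R$-module, as a $\Lambda$-module, in the form $\Lambda^t\oplus W$, where $W$ is a sum of $s$ non-zero cyclic modules annihilated by $\pi^5$.
By Example~\ref{ex:chain}, each of these contributes at least one summand $\Z_2$ and at most three generators to the group.
So the ratio is at most $1-s/(3t+3s)$.
Hence $s=0$ if the ratio is $1$, and $s/t\to0$ as the ratio tends to $1$.

Let $Y_i\in M_t(\Lambda)$ be the block of $x_i$ from $\Lambda^t$ to $\Lambda^t$.
Since $\pi^5Y_i=0$, we can write $Y_i=\pi X_i$.
The corresponding block of $x_ix_j$ is $Y_iY_j$ plus a map that factors through $W$.
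The relation $\pi^3\hat f=0$ therefore expresses $\pi^5f(X)$ as a sum of at most $g^2$ maps that factor through $W$.
Its image has at most $|W|^{g^2}\le2^{5sg^2}$ elements, so $f(X)$ has rank at most $5sg^2$ modulo $\pi$.
This proves both ``only if'' statements for $R$.

Finally, let $A=R\oplus(R\otimes_\Z R)$, with multiplication $(r,u)(r',u')=(rr',\,ru'+ur')$.
Left multiplication gives a homomorphism $R\to A^\sharp$, and restriction to the ideal $R\otimes_\Z R$ gives a homomorphism $A^\sharp\to R\otimes_\Z R^{op}$.
So every $A^\sharp$-module is an $R$-module.
In the other direction, an $R$-module $V$ of ratio $\theta$ gives the $A^\sharp$-module $V\otimes_\Z\mathrm{Hom}(V,\Z_4)$, which has ratio $\theta^2$.
Thus (a) and (b) pass from $R$ to $A^\sharp$.
\end{proof}

We use three results from group theory.
\begin{itemize}
\item No algorithm decides, given a finite group presentation and a word, whether the word is non-trivial in some finite quotient of the group \cite{Slobodskoi}.
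\item There is a finitely presented solvable group $K$ with undecidable word problem \cite{Kharlampovich}.
Finitely presented residually finite groups have decidable word problem, so some $w\ne1$ in $K$ is trivial in every finite quotient.
\item Solvable groups are sofic (e.g., see \cite{Pestov}).
Thus, for $w\ne1$ in $K$ and $\epsilon>0$, the generators can be assigned permutations of a finite set so that each relator moves at most a fraction $\epsilon$ of the points, and $w$ moves at least a fraction $1-\epsilon$.
\end{itemize}

\begin{theorem}\label{thm:undecidable}
Consider the following properties of a finite ring $A$, used as an alphabet for two-sided linear codes:
\begin{itemize}
\item[(i)] every network has the same linear rate region over $A$ as over $\Z_4$;
\item[(ii)] every network has the same linear capacity over $A$ as over $\Z_4$.
\end{itemize}
Neither property can be decided from the addition and multiplication tables of $A$.
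Moreover, some finite ring satisfies (ii) but not (i).
\end{theorem}

\begin{proof}
Given a finite group presentation and a word $w$, form a system $\mathcal F$ with a variable for each generator, a variable for each inverse, and four further variables $y_1,y_2,z_1,z_2$.
Its equations state that the inverses are two-sided inverses, that each relator equals $1$, and that
\begin{equation}\label{eq:word}
y_1(w-1)z_1+y_2(w-1)z_2=1.
\end{equation}
Let $A$ be the ring in Lemma~\ref{lem:encode}.
There is a homomorphism $\Z_4\to A^\sharp$, so every rate vector that is linearly achievable over $\Z_4$ is linearly achievable over $A$.
By Theorems~\ref{thm:regions} and~\ref{thm:bimodule}(b), property (i) holds exactly when $\mathcal F$ is solvable, and (ii) holds exactly when $\mathcal F$ is almost solvable.

If a $t\times t$ permutation matrix $P$ moves $r$ points, then $r/2\le\rank(P-I_t)\le r$.
Also, once $w$ is a $t\times t$ matrix, the left side of \eqref{eq:word} can be made any matrix of rank at most $2\rank(w-I_t)$.

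A solution of $\mathcal F$ gives a finite matrix group in which the relators are trivial and $w\ne1$.
Conversely, if $w\ne1$ in a finite quotient, then $w$ moves every point in the regular representation of that quotient, and \eqref{eq:word} can be satisfied.
So $\mathcal F$ is solvable exactly when $w$ is non-trivial in some finite quotient.
Hence (i) is undecidable.

Now take the presentation of $K$.
If $w\ne1$, then the permutations given by soficity show that $\mathcal F$ is almost solvable.
If $w=1$, then $1$ lies in the two-sided ideal generated by $\mathcal F$.
Writing $1$ as a sum of $L$ two-sided multiples of members of $\mathcal F$ shows that $\sum_f\rank f(X)\ge t/L$ for all $t$ and $X$.
So (ii) holds exactly when $w\ne1$ in $K$, which is undecidable.

A word that is non-trivial in $K$, but trivial in all its finite quotients, gives a ring that satisfies (ii) and not (i).
\end{proof}

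\section{Concluding Remarks}

The characteristic determines which alphabets have linear capacities within a constant factor of one another.
The best constant depends on the multiplicative structure of the rings, and already for characteristic $4$ it is undecidable whether it equals $1$.

Two matters are not settled here.
First, the definition of $\sigma(R,S)$ involves all depths.
Depth $2$ suffices when $S$ is a principal ideal ring, and for testing whether $\sigma(R,S)$ is $0$ or $1$, but we do not know whether a bounded depth always suffices.
Second, the gaps of order $m$ are measured by the number of messages, and the partition networks have exponentially many receivers.
We have not determined the largest gap in terms of the number of nodes, or for index coding networks.

\end{document}
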